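\documentclass{article}
\usepackage{amssymb, amsmath}

\def\Ric{\mathop{\rm Ric}}
\def\Riem{\mathop{\rm Rm}}
\def\Vol{\mathop{\rm Vol}}
\def\tr{\mathop{\rm tr}}
\def\Tr{\mathop{\rm Tr}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\pf}{\noindent\underline{\sl Pf}\\ \indent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title{Infinitely many simply connected manifolds with Yamabe constant and
$L^{n/2}$ Weyl curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed simply connected conformal $n$-manifolds with a positive lower
bound on the Yamabe constant and an upper bound on the $L^{n/2}$ norm of the
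Weyl tensor. In dimension 4 these bounds leave finitely many homeomorphism
types. We prove that in every dimension $n\ge7$ they allow infinitely many
homotopy types. Our examples are conformally flat outside one fixed compact
piece, and their second and third Betti numbers are unbounded. We also prove
that no such examples exist in dimension 6.
\end{abstract}
\tableofcontents

\section{Introduction}

A conformal class $[g]$ on a closed $n$-manifold has two basic numerical
invariants, the Yamabe constant $Y(M,[g])$ and the Weyl energy
$\int_M|W|^{n/2}$. A positive lower bound on the first is a Sobolev inequality
and prevents collapsing, while an upper bound on the second is a curvature
bound at the critical exponent. Together they are the conformal counterpart of
the hypotheses in the finiteness theorems of Riemannian geometry. So let
$\mathcal{C}(n,y,\Lambda)$ be the collection of closed connected conformal
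$n$-manifolds such that
\begin{itemize}
\item[{\it i})] $M$ is simply connected,
\item[{\it ii})] $Y(M,[g])\ge y>0$, and
\item[{\it iii})] $\int_M|W|^{n/2}\le\Lambda$.
\end{itemize}
The problem we address is whether $\mathcal{C}(n,y,\Lambda)$ contains only
finitely many topological types. Some condition like ({\it i}) is needed,
because the connected sums of copies of $S^1\times S^{n-1}$ have flat conformal
structures with uniformly positive Yamabe constants (cf. \cite{Kob}).

The Riemannian theory begins with Cheeger's finiteness theorem \cite{Che}.
Anderson-Cheeger \cite{AC} proved finiteness under bounds on volume, diameter,
$|\Ric|$ and $\int|\Riem|^{n/2}$, and Jiang-Wei \cite{JW} removed the upper
Ricci bound. Akutagawa \cite{Aku} proved convergence theorems for Yamabe
metrics under ({\it ii}) and integral curvature bounds. These results all use
information on the Ricci tensor, which ({\it iii}) does not supply.

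In dimension 4 the Chern-Gauss-Bonnet formula supplies it. The Yamabe metrics
of members of $\mathcal{C}(4,y,\Lambda)$ have bounded $\int|\Riem|^2$, and there
are finitely many homeomorphism types (see Section \ref{Background}). This is
the setting of the conformal sphere theorem of Chang-Gursky-Yang \cite{CGY},
of the diffeomorphism finiteness theorem of Chang-Qing-Yang \cite{CQY} for a
class of Bach-flat metrics, and of the recent stability theorems of Lai
\cite{Lai}. In higher even dimensions, pinching of the Weyl tensor alone forces
the middle Betti number to vanish (\cite{BC}, \cite{Lis}). The vanishing
theorems of Bour-Carron \cite{BC} in other degrees, and the sphere theorem of
Chen-Wei-Ye \cite{CWY}, also pinch the trace-free Ricci tensor. To our
knowledge the finiteness problem has not been decided in any dimension $n\ge5$.

Our main theorem answers it negatively in all dimensions from seven on.

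\begin{theorem}(cf. Theorem \ref{Main})\label{Main0}
Let $n\ge7$. There are constants $y=y(n)>0$ and $\Lambda=\Lambda(n)$ so that,
for every $m\ge1$, the collection $\mathcal{C}(n,y,\Lambda)$ has a member
$(M_m,[g_m])$ with
$$
H_2(M_m;\Z)\;\cong\;H_3(M_m;\Z)\;\cong\;\Z^m .
$$
Further, there is a fixed Riemannian metric on $P=D^2\times S^{n-2}$ such that
each $(M_m,g_m)$ contains an isometric copy of $P$, and is locally conformally
flat outside $P$ and near $\partial P$.
\end{theorem}

These manifolds all have the same Weyl tensor, so no stronger norm of $W$ would
restore finiteness. The theorem also rules out any choice of conformal factor
that converts ({\it ii}) and ({\it iii}) into a bound on the full curvature.

\begin{corollary}(cf. Corollary \ref{NoGauge})
There are constants $c,C>0$ depending only on $n$ so that every metric
conformal to $g_m$ satisfies $\int_{M_m}|\Ric|^{n/2}\ge cm-C$.
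\end{corollary}

The restriction on the dimension cannot be lowered to $n\ge6$ in Theorem
\ref{Main0} as stated.

\begin{theorem}(cf. Theorem \ref{Six})\label{Six0}
Let $P$ be a compact Riemannian $6$-manifold that is locally conformally flat
near its boundary, and let $y>0$. The closed simply connected $6$-manifolds
with $Y\ge y$ that contain $P$ isometrically and are locally conformally flat
outside $P$ have uniformly bounded Betti numbers.
\end{theorem}

The idea behind Theorem \ref{Main0} is as follows. A conformally flat manifold
of positive scalar curvature can have a great deal of topology at no cost in
Weyl energy. Surgeries on circles make it simply connected, but each surgery
adds Weyl energy. We therefore look for conformally flat manifolds with
unbounded homology whose fundamental groups are all killed by a single loop of
fixed geometry.

We start from a closed hyperbolic 3-manifold with two closed geodesics, either
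of which normally generates the fundamental group, and we join $m$ copies of it
in a chain along these geodesics. Killing a geodesic in the first copy kills
the group of that copy, hence a geodesic in the second copy, and so on down the
chain. The second and third homology of every copy survives. The chain is
realized by a convex cocompact group acting on $\HH^{n+1}$, in which neighboring
copies meet at right angles. Its critical exponent is at most $\frac94$, and
this is below the threshold $\frac{n-2}2$ for positive scalar curvature
precisely when $n\ge7$. All the chains are subgroups of one convex cocompact
group, and this makes the bound on the Yamabe constant uniform.

{\bf Remark.} We do not decide whether $\mathcal{C}(n,y,\Lambda)$ has finitely
many topological types for $n=5,6$. Theorem \ref{Six0} only excludes examples
of the kind in Theorem \ref{Main0}.

{\bf Organization.} Section \ref{Prelim} fixes notation and proves an estimate
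for Betti numbers. Section \ref{Lemmas} contains the lemmas from hyperbolic
geometry, and Section \ref{Groups} uses them to build the Kleinian groups. The
manifolds $M_m$ are constructed in Section \ref{Examples}. Section \ref{DimSix}
treats dimension 6.

\section{Conformal classes and Kleinian groups}\label{Prelim}

\subsection{Notation}

We write $R$ for scalar curvature, $\kappa=\frac{4(n-1)}{n-2}$, and
$L_g=-\kappa\triangle+R$. The Yamabe constant is the largest $Y$ for which
\begin{equation}\label{Yamabe}
Y\left(\int_M|f|^{\frac{2n}{n-2}}\right)^{\frac{n-2}n}
\;\le\;\int_M\left(\kappa|\nabla f|^2+Rf^2\right)
\end{equation}
holds for all smooth $f$. Both integrals are unchanged when $(g,f)$ is replaced
by $(u^{\frac4{n-2}}g,\,f/u)$.

We regard the round sphere $S^n$ as the boundary of $\HH^{n+1}$. A discrete
group $\Gamma$ of isometries of $\HH^{n+1}$ has a limit set
$\mathcal{L}(\Gamma)\subset S^n$, and it acts conformally and properly
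discontinuously on $\Omega(\Gamma)=S^n-\mathcal{L}(\Gamma)$. It is {\sl convex
cocompact} if, for some point $o$, the geodesic segments $[o,\gamma o]$,
$\gamma\in\Gamma$, stay within a bounded distance of the orbit $\Gamma o$. In
that case $\Omega(\Gamma)/\Gamma$ is compact, and
\begin{equation}\label{Shadow}
\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}<\infty
\quad\Longrightarrow\quad\mathcal{H}^s(\mathcal{L}(\Gamma))=0,
\end{equation}
where $\mathcal{H}^s$ is Hausdorff measure. Indeed, each limit point lies in
infinitely many of the shadows, seen from $o$, of balls of a fixed radius about
the points $\gamma o$, and these shadows have diameter $O(e^{-d(o,\gamma o)})$.
See \cite{Sul}.

\subsection{Background}\label{Background}

On a closed 4-manifold, with $E$ the trace-free Ricci tensor,
$$
8\pi^2\chi(M)\;=\;\int_M\left(\frac14|W|^2+\frac1{24}R^2-\frac12|E|^2\right).
$$
A Yamabe metric of positive scalar curvature has $\int R^2\le384\pi^2$ (see
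\cite{CQY}). For a member of $\mathcal{C}(4,y,\Lambda)$ we have $\chi=2+b_2$, so
$b_2\le\Lambda/32\pi^2$ and $\int|E|^2\le\Lambda/2$. Only finitely many
intersection forms can occur, and Freedman's classification leaves finitely
many homeomorphism types.

In higher dimensions there are many more conformally flat manifolds of positive
scalar curvature. By the work of Schoen-Yau \cite{SY2} and Nayatani \cite{Nay},
a closed Kleinian manifold $\Omega(\Gamma)/\Gamma$ has positive Yamabe constant
exactly when the critical exponent of $\Gamma$ is less than $\frac{n-2}2$. The
group of a closed hyperbolic 3-manifold has exponent 2, so it becomes available
in dimension 7.

\subsection{Betti numbers and the Yamabe constant}

The next estimate uses the heat trace method of Li-Yau \cite{LY}. In dimension
4 this conformal form of the argument is due to Gursky-Kelleher-Streets
\cite{GKS}.

\begin{proposition}\label{Betti}
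Let $(M^n,g)$, $n\ge4$, be closed and connected with $Y=Y(M,[g])>0$. There is a
constant $C=C(n)$ so that
$$
b_k(M)\;\le\;C\,Y^{-\frac n2}\int_M|\Riem|^{\frac n2}
$$
for every $k$. If $n$ is even, then also
$$
b_{n/2}(M)\;\le\;C\,Y^{-\frac n2}\int_M|W|^{\frac n2}.
$$
\end{proposition}
\pf
By the Weitzenb\"ock formula, harmonic $k$-forms satisfy
\begin{equation}\label{Weitz}
\int\left(\kappa|\nabla\omega|^2+R|\omega|^2\right)\;\le\;\int V|\omega|^2
\end{equation}
for any smooth function $V>C|\Riem|$. When $k=\frac n2$ the curvature term in
that formula is $\frac n{4(n-1)}R$ plus a term linear in $W$ (see \cite{BC}).
Since $\frac{\kappa n}{4(n-1)}>1$, after a conformal change making $R>0$ we get
(\ref{Weitz}) for any smooth $V>C|W|$. It is therefore enough to show that
(\ref{Weitz}) implies $b_k\le CY^{-n/2}\int V^{n/2}$.

Put $\tilde g=Vg$, which has volume $v=\int V^{n/2}$. Keep the original inner
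product and connection on the bundle of $k$-forms, and write
$\omega=V^{\frac{n-2}4}\psi$. Integration by parts turns (\ref{Weitz}) into
$$
\int\left(\kappa|\nabla\psi|^2_{\tilde g}+\tilde R|\psi|^2\right)dV_{\tilde g}
\;\le\;\int|\psi|^2\,dV_{\tilde g}.
$$
So the operator $\kappa\nabla^*\nabla+\tilde R$ has at least $b_k$ eigenvalues
that are at most 1. Domination of its heat semigroup by that of $L_{\tilde g}$
(\cite{HSU}) gives $b_k\le e^2\binom nk\,h(1)$, where
$h(t)=\Tr e^{-2tL_{\tilde g}}$.

Let $K_x=K(t,x,\cdot)>0$ be the heat kernel of $L_{\tilde g}$. With all
integrals taken in $\tilde g$, we have $h=\int\|K_x\|_2^2\,dx$ and
$\int\|K_x\|_1^2\,dx=\|e^{-tL_{\tilde g}}1\|_2^2\le v$. H\"older's inequality and
(\ref{Yamabe}) give
$$
h\;\le\;\left(\int\|K_x\|^2_{\frac{2n}{n-2}}dx\right)^{\frac n{n+2}}
\left(\int\|K_x\|_1^2\,dx\right)^{\frac2{n+2}}
\;\le\;\left(-\frac{h'}{2Y}\right)^{\frac n{n+2}}v^{\frac2{n+2}}.
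$$
Thus $(h^{-2/n})'\ge\frac{4Y}nv^{-2/n}$, and $h(1)\le(\frac n{4Y})^{n/2}v$.
\qed

\subsection{Two facts about small sets}

\begin{lemma}\label{Small}
Let $n\ge7$, and let $Z$ be a compact subset of a closed Riemannian
$n$-manifold $M$ with $\mathcal{H}^3(Z)=0$. Then $C_c^\infty(M-Z)$ is dense in
$W^{1,2}(M)$. If $M=S^n$, then $M-Z$ is $3$-connected.
\end{lemma}
\pf
Cover $Z$ by finitely many balls of radii $r_i<1$ with $\sum r_i^3<\epsilon$.
The maximum $\eta$ of standard cutoff functions for these balls equals 1 near
$Z$ and has $\|\eta\|^2_{W^{1,2}}\le C\sum r_i^{n-2}\le C\epsilon$. So for smooth
$f$ we have $(1-\eta)f\to f$ as $\epsilon\to0$, which proves density.

For the second claim let $0\le j\le3$, and let $F:D^{j+1}\to S^n$ be a smooth
map with $F(\partial D^{j+1})$ disjoint from $Z$. Deleting a point outside
$Z\cup F(D^{j+1})$, we may work in $\R^n$. The vectors $w$ for which the image
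of $F+w$ meets $Z$ are those of the form $z-F(x)$ with $z\in Z$. They are
covered by taking, for each $i$, at most $Cr_i^{-j-1}$ balls of radius $Cr_i$.
The total volume is at most $C\sum r_i^{n-j-1}\le C\epsilon$, so these vectors
form a null set. An arbitrarily small translate of $F$ therefore misses $Z$,
and $F|_{\partial D^{j+1}}$ is null-homotopic in $S^n-Z$.
\qed

\subsection{Remaining questions}

\begin{prob}
Does $\mathcal{C}(n,y,\Lambda)$ contain finitely many diffeomorphism types when
$n=5$ or $6$?
\end{prob}

For $n=7,8$, Theorem \ref{Main0}, Proposition \ref{Betti} and Poincar\'e duality
determine exactly which Betti numbers are controlled by ({\it i})-({\it iii}).
In higher dimensions one can ask the following.

\begin{prob}
Can $b_k$ be unbounded on $\mathcal{C}(n,y,\Lambda)$ for every $k$ with
$4\le k<\frac n2$?
\end{prob}

\section{Geometric Lemmas}\label{Lemmas}

We first produce the 3-manifold from which the chains are made.

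\begin{lemma}[The building block]\label{Block}
There is a closed oriented hyperbolic $3$-manifold $N=\HH^3/G$ with two
disjoint simple closed geodesics, represented by primitive elements
$\gamma_1,\gamma_2\in G$, such that
\begin{itemize}
\item[{\it a})] each of $\gamma_1$, $\gamma_2$ normally generates $G$,
\item[{\it b})] $H_1(N;\Z)\cong\Z$, and
\item[{\it c})] any two distinct members of the set $\mathcal{A}$ of all lifts
of the two geodesics to $\HH^3$ are at distance at least $60$.
\end{itemize}
\end{lemma}
\pf
Let $J=J_1\cup J_2\subset S^3$ be the two-bridge link $\mathfrak{b}(14,3)$. Both
components are unknotted, and with suitable orientations the linking number is
$$
\sum_{i=1}^7(-1)^{\lfloor3(2i-1)/14\rfloor}\;=\;1+1-1-1-1+1+1\;=\;1
$$
(see Chapter 12 of \cite{BZ}). The link is prime, nonsplit and alternating. It
is not a torus link, since $3\not\equiv\pm1\pmod{14}$. By Menasco's theorem
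\cite{Men} its complement is hyperbolic.

Let $\mu_i,\lambda_i$ be the meridian and longitude of $J_i$. Let $N$ be the
Dehn filling along the slopes $k\mu_1+\lambda_1$ and $\mu_2+k\lambda_2$, and let
$\gamma_1,\gamma_2$ represent the cores of the two solid tori. By Thurston's
hyperbolic Dehn surgery theorem \cite{Thu}, for large $k$ the manifold $N$ is
hyperbolic and the cores are disjoint simple closed geodesics whose lengths
tend to zero as $k\to\infty$. Such geodesics have disjoint embedded tubular
neighborhoods whose radii tend to infinity (\cite{Mey}). Taking $k$ so large
that the radii exceed 30 gives ({\it c}).

In $H_1(S^3-J)=\Z\mu_1\oplus\Z\mu_2$ we have $\lambda_1=\mu_2$ and
$\lambda_2=\mu_1$. Both fillings impose the same relation $k\mu_1+\mu_2=0$, which
proves ({\it b}).

In $G$ the elements $\mu_1,\lambda_1$ are powers of $\gamma_1$. So the quotient
of $G$ by the normal closure of $\gamma_1$ is a quotient of the group obtained
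from $\pi_1(S^3-J)$ by killing $\mu_1$ and $\lambda_1$. Killing $\mu_1$ leaves
$\pi_1(S^3-J_2)\cong\Z$, and $\lambda_1$ generates this group because the linking
number is 1. This proves ({\it a}) for $\gamma_1$, and the argument for
$\gamma_2$ is the same.
\qed

\begin{lemma}[Counting axes]\label{Count}
For any $p\in\HH^3$ and $D\ge0$,
$$
\sum_{a\in\mathcal{A},\;d(p,a)\ge D}e^{-\frac94d(p,a)}\;\le\;18\,e^{-D/4}.
$$
\end{lemma}
\pf
On each axis with $d(p,a)\le t$ take the point nearest $p$. The open balls of
radius 30 about these points are disjoint and lie in $B(p,t+30)$. A ball of
radius $r$ has volume $\pi(\sinh2r-2r)$, so there are at most $2e^{2t}$ such
axes. The sum is at most $\frac94\int_D^\infty2e^{2t}e^{-9t/4}dt=18e^{-D/4}$.
\qed

\medskip
We will use two facts about a hyperbolic triangle with sides $a,b,c$, opposite
angles $\alpha,\beta,\gamma$ and semiperimeter $s$. The half-angle formulas give
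\begin{equation}\label{Tri1}
\tan\frac\alpha2\,\tan\frac\beta2\;=\;\frac{\sinh(s-c)}{\sinh s}\;\le\;e^{-c}.
\end{equation}
The law of cosines gives $\cosh a\ge\sin^2\frac\alpha2\,\cosh(b+c)$. Since
$\frac12\sin^2\frac\pi{12}>e^{-4}$, it follows that
\begin{equation}\label{Tri2}
a\;\ge\;b+c-4\qquad\mbox{whenever }\alpha\ge\frac\pi6 .
\end{equation}

\begin{lemma}[Broken geodesics]\label{Broken}
Consider a broken geodesic in $\HH^{n+1}$ with vertices $p_0,\dots,p_{k+1}$,
$k\ge1$, consecutive vertices being distinct. Assume that the angles at
$p_1,\dots,p_k$ are at least $\frac\pi3$, and that $d(p_j,p_{j+1})\ge8$ for
$1\le j\le k-1$. Then $p_0\ne p_{k+1}$,
\begin{equation}\label{Length}
d(p_0,p_{k+1})\;\ge\;\sum_{j=0}^kd(p_j,p_{j+1})\,-\,4k,
\end{equation}
and the segment $[p_0,p_{k+1}]$ lies within a universal distance of the broken
geodesic.
\end{lemma}
\pf
We claim that for $1\le j\le k$ we have $p_j\ne p_0$, and the angle $\alpha_j$ at
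$p_j$ between $p_0$ and $p_{j+1}$ is at least $\frac\pi6$. This is clear for
$j=1$. If it holds for $j$, then $p_{j+1}\ne p_0$ because $\alpha_j>0$. If also
$j<k$, then by (\ref{Tri1}) the angle $\beta$ at $p_{j+1}$ between $p_0$ and
$p_j$ satisfies
$\tan\frac\beta2\le e^{-8}/\tan\frac\pi{12}<\tan\frac\pi{12}$. Hence
$\alpha_{j+1}\ge\frac\pi3-\beta\ge\frac\pi6$, which proves the claim. Applying
(\ref{Tri2}) to each triangle $p_0p_jp_{j+1}$ gives (\ref{Length}).

A subpath of length $l$ satisfies the same hypotheses and has at most
$\frac l8+1$ corners, so its endpoints are at distance at least $\frac l2-4$.
The path is thus a quasi-geodesic with universal constants, and the last
assertion is the Morse lemma (Theorem III.H.1.7 of \cite{BH}).
\qed

\section{Construction of the Kleinian groups}\label{Groups}

Fix $n\ge7$, and fix $N$, $G$, $\gamma_1$, $\gamma_2$ as in Lemma \ref{Block}.
Gluing hyperbolic manifolds along totally geodesic submanifolds inside a
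hyperbolic space of higher dimension is a known technique; see for instance
Baker-Cooper \cite{BaC}. We need a numerical bound on the critical exponent, so
we argue directly.

\subsection{An action on $\HH^{n+1}$}

Let $\varphi:G\to\Z$ be the abelianization. Each $\gamma_i$ maps to a generator,
so after replacing it by its inverse if necessary we have
$\varphi(\gamma_1)=\varphi(\gamma_2)=1$. Regard $G$ as a subgroup of $SO_0(3,1)$.
For $i=1,2$ there is an orthogonal splitting $\R^{3,1}=U_i\oplus F_i$, where the
Lorentzian plane $U_i$ contains the axis $\ell_i$ of $\gamma_i$, and $\gamma_i$
rotates the oriented Euclidean plane $F_i$ by an angle $\theta_i$. Write
$$
\R^{n+1,1}\;=\;\R^{3,1}\oplus E_1\oplus E_2\oplus\R^{n-6},
$$
where $E_1,E_2$ are oriented Euclidean planes. Extend the action of $G$ by
letting $u\in G$ rotate $E_i$ by the angle $\varphi(u)\theta_i$ and fix
$\R^{n-6}$. The totally geodesic subspace $\Pi=\HH^{n+1}\cap\R^{3,1}$ is a copy of
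$\HH^3$ on which $G$ acts as before.

Let $\sigma_i\in SO_0(n+1,1)$ be an involution that exchanges $F_i$ with $E_i$,
respecting their orientations, and fixes the orthogonal complement of
$F_i\oplus E_i$. The twisting by $\varphi$ makes $\gamma_i$ rotate $F_i$ and $E_i$
by the same angle, so $\sigma_i$ commutes with $\gamma_i$. Moreover $\sigma_i$
fixes $\ell_i$ pointwise, and
\begin{equation}\label{Perp}
\mbox{at points of $\ell_i$, vectors tangent to $\Pi$ and normal to $\ell_i$ are
normal to $\sigma_i\Pi$.}
\end{equation}
We obtain an isometric action on $\HH^{n+1}$ of the abstract amalgam
$$
\widehat G\;=\;C_1*_{\langle\gamma_1\rangle}G*_{\langle\gamma_2\rangle}C_2,
\qquad C_i=\langle\gamma_i\rangle\times\langle\sigma_i\rangle\cong\Z\times\Z_2.
$$

Choose a set $T_i\subset G$ of representatives for $G/\langle\gamma_i\rangle$.
The stabilizer of $\ell_i$ in $G$ is $\langle\gamma_i\rangle$, so
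$(i,u)\mapsto u\ell_i$, $u\in T_i$, is a bijection onto $\mathcal{A}$. Every
$\gamma\in\widehat G$ can be written
\begin{equation}\label{Word}
\gamma\;=\;u_0\,\sigma_{i_1}u_1\,\sigma_{i_2}\cdots u_{k-1}\,\sigma_{i_k}u_k,
\qquad u_j\in G .
\end{equation}
We take $k$ minimal, so that $u_j\notin\langle\gamma_{i_j}\rangle$ whenever
$1\le j\le k-1$ and $i_j=i_{j+1}$. Moving powers of $\gamma_i$ to the right past
$\sigma_i$, we also arrange that $u_{j-1}\in T_{i_j}$ for $1\le j\le k$. Fix one
such expression for each $\gamma$, and set
$$
v_0=1,\qquad v_j=v_{j-1}u_{j-1}\sigma_{i_j},\qquad\Pi_j=v_j\Pi,\qquad
a_j=v_{j-1}u_{j-1}\ell_{i_j}=v_j\ell_{i_j}.
$$
The subspaces $\Pi_{j-1}$ and $\Pi_j$ meet along the line $a_j$, orthogonally in
the sense of (\ref{Perp}). For $1\le j\le k-1$ the lines $a_j$ and $a_{j+1}$ are
the images under $v_j$ of distinct members of $\mathcal{A}$, so they are at
distance at least 60. Choose a base point $o\in\Pi$ that lies on no member of
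$\mathcal{A}$.

\begin{proposition}\label{Series}
The action of $\widehat G$ is faithful and discrete, and
\begin{equation}\label{Poincare}
\sum_{\gamma\in\widehat G}e^{-\frac94d(o,\gamma o)}\;<\;\infty .
\end{equation}
For $\gamma$ as in (\ref{Word}), the segment $[o,\gamma o]$ lies within a
universal distance of $\Pi_0\cup\dots\cup\Pi_k$.
\end{proposition}
\pf
Suppose $k\ge1$. Put $p_0=o$, let $p_1$ be the point of $a_1$ nearest $o$, let
$p_j$ be the point of $a_j$ nearest $a_{j-1}$ for $2\le j\le k$, and put
$p_{k+1}=\gamma o$. Consecutive points are distinct, and
$[p_j,p_{j+1}]\subset\Pi_j$.

By (\ref{Perp}) the angle at $p_1$ is $\frac\pi2$. For $2\le j\le k$, let
$[q,p_j]\subset\Pi_{j-1}$ be the common perpendicular of $a_{j-1}$ and $a_j$. By
(\ref{Perp}) it is normal to $\Pi_j$, and hence to $[p_j,p_{j+1}]$. If
$q\ne p_{j-1}$, the triangle $p_{j-1}qp_j$ has a right angle at $q$ and
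$d(q,p_j)\ge60$, so by (\ref{Tri1}) its angle at $p_j$ is less than $\frac\pi6$.
Thus the broken geodesic has angle at least $\frac\pi3$ at $p_j$, and Lemma
\ref{Broken} applies. This proves the last assertion and shows that
$\gamma o\ne o$. When $k=0$ and $\gamma\ne1$ both conclusions are clear, because
$G$ acts freely on $\Pi$. So the action is faithful.

Since $G$ is a cocompact lattice in $\HH^3$ and $\frac94>2$,
$$
S\;=\;\sup_{p\in\Pi}\;\sum_{u\in G}e^{-\frac94d(p,uo)}\;<\;\infty .
$$
For $k\ge1$, (\ref{Length}) gives
$$
e^{-\frac94d(o,\gamma o)}\;\le\;e^{9k}\;e^{-\frac94d(o,a_1)}
\left(\prod_{j=1}^{k-1}e^{-\frac94d(p_j,a_{j+1})}\right)
e^{-\frac94d(p_k,\gamma o)}.
$$
The point $p_j$ depends only on $(i_1,u_0),\dots,(i_j,u_{j-1})$. We sum over all
expressions with a given $k$, working from right to left. The sum over $u_k$ is
at most $S$. As $(i_{j+1},u_j)$ varies, $v_j^{-1}a_{j+1}$ runs without repetition
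through members of $\mathcal{A}$ at distance at least 60 from $v_j^{-1}p_j$. By
Lemma \ref{Count}, each of these $k-1$ sums is at most $18e^{-15}$, and the
final sum over $(i_1,u_0)$ is at most 18. So the series (\ref{Poincare}) is at
most
$$
S\,+\,18e^9S\sum_{k\ge1}\left(18e^{-6}\right)^{k-1}\;<\;\infty .
$$
Convergence implies discreteness.
\qed

\subsection{The chain subgroups}

Let $\Gamma$ be the kernel of the homomorphism $\widehat G\to\Z_2$ that kills $G$
and sends both $\sigma_i$ to the generator. An element of finite order in an
amalgam is conjugate into a factor, so $\Gamma$ is torsion-free. Let
$w_j=\sigma_1\sigma_2\sigma_1\cdots$ be the alternating word with $j$ letters, and
define
$$
G_j\;=\;w_jGw_j^{-1},\qquad
\Gamma_m\;=\;\langle G_0,\dots,G_{m-1}\rangle\;\subset\;\Gamma .
$$

\begin{proposition}\label{Chains}
The groups $\Gamma$ and $\Gamma_m$ are convex cocompact, and
$\mathcal{H}^{9/4}(\mathcal{L}(\Gamma))=0$. The element $\gamma_1$ normally
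generates $\Gamma_m$, and
$$
H_1(\Gamma_m;\Z)\cong\Z,\qquad H_2(\Gamma_m;\Z)\cong H_3(\Gamma_m;\Z)\cong\Z^m .
$$
\end{proposition}
\pf
Each translate of $\Pi$ lies within a fixed distance of $\widehat Go$. By
Proposition \ref{Series}, $\widehat G$ is convex cocompact, and hence so is its
subgroup $\Gamma$ of index two. The claim about $\mathcal{L}(\Gamma)$ follows
from (\ref{Shadow}) and (\ref{Poincare}).

Let $\mathcal{T}$ be the graph whose vertices are the cosets $vG$, with an edge
$vC_i$ joining $vG$ to $v\sigma_iG$. Its barycentric subdivision is the
Bass-Serre tree of $\widehat G$. Killing $G$ gives a retraction
$\widehat G\to\langle\sigma_1,\sigma_2\rangle\cong\Z_2*\Z_2$. Its kernel acts on
$\mathcal{T}$ without inversions, and a fundamental domain is the line with
vertices $wG$, $w\in\langle\sigma_1,\sigma_2\rangle$. So the kernel is the amalgam
of the stabilizers along this line (Section I.4 of \cite{Ser}). In particular
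\begin{equation}\label{Amalgam}
\Gamma_m\;=\;G_0*_{\Z}G_1*_{\Z}\cdots*_{\Z}G_{m-1},
\end{equation}
where, if $w_j=w_{j-1}\sigma_i$, the subgroup shared by $G_{j-1}$ and $G_j$ is
generated by $w_{j-1}\gamma_iw_{j-1}^{-1}=w_j\gamma_iw_j^{-1}$.

The $\Gamma_m$-translates of the path $w_0G,\dots,w_{m-1}G$ form a connected
subtree $\mathcal{T}_m$, because $\Gamma_m$ is generated by the stabilizers of
these vertices. For $\gamma\in\Gamma_m$ written as in (\ref{Word}), the vertices
$v_0G,\dots,v_kG$ form a path from $G$ to $\gamma G$ without backtracking, so
they lie in $\mathcal{T}_m$. Each of $\Pi_0,\dots,\Pi_k$ is therefore a
$\Gamma_m$-translate of some $w_j\Pi$ with $j<m$. Since $G_j$ acts cocompactly on
$w_j\Pi$, these translates lie within a distance of $\Gamma_mo$ that depends
only on $m$. By Proposition \ref{Series}, $\Gamma_m$ is convex cocompact.

By Lemma \ref{Block}({\it a}) the normal closure of $\gamma_1$ in $\Gamma_m$
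contains $G_0$. If it contains $G_{j-1}$, then it contains $w_j\gamma_iw_j^{-1}$,
and hence $G_j$. So it is all of $\Gamma_m$.

Finally $H_1(G)\cong H_2(G)\cong H_3(G)\cong\Z$, by Lemma \ref{Block}({\it b}) and
Poincar\'e duality for the aspherical manifold $N$. Each edge group in
(\ref{Amalgam}) maps isomorphically to the first homology of both of its
neighbors. By the Mayer-Vietoris sequence, adding a factor leaves $H_1$
unchanged and adds one copy of $\Z$ to each of $H_2$ and $H_3$.
\qed

\section{Failure of finiteness, $n\ge7$}\label{Examples}

Write $\mathcal{L}=\mathcal{L}(\Gamma)$, $\Omega=\Omega(\Gamma)$ and
$\Omega_m=\Omega(\Gamma_m)\supset\Omega$. By Proposition \ref{Chains} and Lemma
\ref{Small}, the domains $\Omega$ and $\Omega_m$ are 3-connected. The quotients
$$
X\;=\;\Omega/\Gamma,\qquad X_m\;=\;\Omega_m/\Gamma_m
$$
are closed oriented manifolds with flat conformal structures, and their
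fundamental groups are $\Gamma$ and $\Gamma_m$. The open subset
$\Omega/\Gamma_m\subset X_m$ is a covering space of $X$. Its complement
$$
Z_m\;=\;(\mathcal{L}\cap\Omega_m)/\Gamma_m
$$
is compact, and $\mathcal{H}^{9/4}(Z_m)=0$. Thus every $X_m$ covers the one
manifold $X$ away from a negligible set. We will choose a metric and a surgery
on $X$ and lift them.

The first lemma is a case of the results of \cite{SY2} and \cite{Nay}.

\begin{lemma}\label{PSC}
The flat conformal class of $X$ contains a metric $h$ of positive scalar
curvature.
\end{lemma}
\pf
Use the ball model with $o$ at the center, and let $g_0$ be the round metric.
Then $\gamma^*g_0=|\gamma'|^2g_0$, where
$$
|\gamma'(x)|\;=\;\frac{1-|\gamma^{-1}o|^2}{|x-\gamma^{-1}o|^2},
\qquad1-|\gamma^{-1}o|^2\;\le\;4e^{-d(o,\gamma o)}.
$$
The orbit of $o$ keeps a positive Euclidean distance from any compact subset of
$\Omega$. Since $\frac{n-2}2>\frac94$, it follows from (\ref{Poincare}) that
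$$
\psi\;=\;\sum_{\gamma\in\Gamma}|\gamma'|^{\frac{n-2}2}
$$
converges with all its derivatives, locally uniformly on $\Omega$. Each
$\gamma^*g_0$ has positive scalar curvature, so $L_{g_0}$ of each term is
positive, and $L_{g_0}\psi>0$. The chain rule gives
$(\psi\circ\gamma)|\gamma'|^{\frac{n-2}2}=\psi$. Hence $\psi^{\frac4{n-2}}g_0$ has
positive scalar curvature and descends to $X$.
\qed

\medskip
Choose an embedded loop in $X$ that represents $\gamma_1$. Since $X$ is
oriented, the loop has a closed tubular neighborhood
$U\cong S^1\times D^{n-1}$. We use the surgery theorem of Gromov-Lawson
\cite{GL} (see also Schoen-Yau \cite{SY1}) in its local form: after a surgery of
codimension at least 3 on a manifold of positive scalar curvature, the new
manifold has a metric of positive scalar curvature that agrees with the old one
outside any prescribed neighborhood of the surgery sphere. We obtain a closed
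manifold
$$
X'\;=\;(X-{\rm int}\,U)\cup P,\qquad P=D^2\times S^{n-2},
$$
with a metric $h'$ of positive scalar curvature that agrees with $h$ on a
neighborhood of $X-{\rm int}\,U$. Let $g_P$ be the restriction of $h'$ to $P$.
It is locally conformally flat near $\partial P$.

The preimage of $U$ in $\Omega$ has a component with stabilizer
$\langle\gamma_1\rangle$. Since $\gamma_1\in\Gamma_m$, the image $U_m$ of this
component in $\Omega/\Gamma_m$ projects diffeomorphically to $U$. Performing the
same surgery in $U_m$, and nowhere else, we define
$$
M_m\;=\;(X_m-{\rm int}\,U_m)\cup P .
$$
The flat conformal structure of $X_m$ and the class of $g_P$ fit together into a
smooth conformal class on $M_m$. Let $g_m$ be a smooth metric in this class
that equals $g_P$ on $P$.

\begin{theorem}\label{Main}
The manifold $M_m$ is simply connected, and
$H_2(M_m;\Z)\cong H_3(M_m;\Z)\cong\Z^m$. There are constants $y>0$ and $\Lambda$,
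independent of $m$, so that
$$
Y(M_m,[g_m])\;\ge\;y,\qquad\int_{M_m}|W|^{\frac n2}\;=\;\Lambda .
$$
\end{theorem}
\pf
The Weyl tensor vanishes outside $P$, so we take $\Lambda=\int_P|W|^{n/2}$.

\medskip
\noindent\underline{\sl Step I: Topology}

The universal cover of $X_m$ is 3-connected, so a $K(\Gamma_m,1)$ is obtained
from $X_m$ by attaching cells of dimension at least 5. Hence
$H_j(X_m)\cong H_j(\Gamma_m)$ for $j\le3$.

The trace of the surgery is homotopy equivalent both to $X_m\cup e^2$, with the
2-cell attached along $\gamma_1$, and to $M_m\cup e^{n-1}$. Since $n-1\ge6$, the
spaces $M_m$ and $X_m\cup e^2$ have the same $\pi_1$, $H_2$ and $H_3$. By
Proposition \ref{Chains}, $\gamma_1$ normally generates $\Gamma_m$, so
$\pi_1(M_m)$ is trivial. It also follows that $\gamma_1$ generates
$H_1(X_m)\cong\Z$, so attaching the 2-cell changes neither $H_2$ nor $H_3$. Both
groups are therefore $\Z^m$.

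\medskip
\noindent\underline{\sl Step II: A uniform Sobolev inequality off $Z_m$}

On $M_m-Z_m$ let $h_m$ be the metric that equals $g_P$ on $P$ and equals the
lift of $h$ elsewhere. It is conformal to $g_m$. It is complete, since it comes
from a Riemannian covering of the closed manifold $X$ by changing a compact
set.

There is an $r_0>0$, independent of $m$, so that every ball of radius $r_0$ in
$(M_m-Z_m,h_m)$ is isometric to a ball in $(X,h)$ or in $(X',h')$. Indeed, a
fixed neighborhood of $P$ is isometric to the corresponding neighborhood in
$X'$, and small balls that miss $P$ are lifts of balls in $X$. So the metrics
$h_m$ have a common curvature bound, a common positive lower bound on the
volumes of unit balls, and a common lower bound $R\ge R_0>0$.

On a complete manifold with lower bounds on Ricci curvature and on the volumes
of unit balls, the Sobolev inequality
$$
\left(\int|f|^{\frac{2n}{n-2}}\right)^{\frac{n-2}n}
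\;\le\;C_S\int\left(|\nabla f|^2+f^2\right),\qquad f\in C_c^\infty,
$$
holds with a constant that depends only on $n$ and these bounds (see Chapter 3
of \cite{Heb}). Therefore (\ref{Yamabe}) holds for $h_m$ and all
$f\in C_c^\infty(M_m-Z_m)$, with $Y$ replaced by
$$
y\;=\;\min(\kappa,R_0)/C_S .
$$

\noindent\underline{\sl Step III: Extending across $Z_m$}

By conformal invariance the same inequality holds for $g_m$ and all
$f\in C_c^\infty(M_m-Z_m)$. By Lemma \ref{Small} these functions are dense in
$W^{1,2}(M_m,g_m)$. Hence $Y(M_m,[g_m])\ge y$.
\qed

\begin{corollary}\label{NoGauge}
There are constants $c,C>0$, independent of $m$, so that every $g\in[g_m]$ has
$\int_{M_m}|\Ric|^{n/2}\ge cm-C$.
\end{corollary}
\pf
We have $|\Riem|\le|W|+C(n)|\Ric|$, so Proposition \ref{Betti} gives
$$
m\;=\;b_2(M_m)\;\le\;C(n)\,y^{-\frac n2}
\left(\Lambda+\int_{M_m}|\Ric|^{\frac n2}\right).
$$
\qed

\section{An obstruction, $n=6$}\label{DimSix}

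Gursky \cite{Gur} proved that a closed locally conformally flat 6-manifold of
positive scalar curvature has Euler characteristic at most 2. We prove a
version with boundary, by the same combination of a scalar-flat conformal
metric and the Chern-Gauss-Bonnet formula.

\begin{theorem}\label{Six}
Let $(P,g_P)$ be a compact Riemannian $6$-manifold with nonempty boundary that
is locally conformally flat near $\partial P$. Let $(M,g)$ be a closed connected
$6$-manifold with $Y(M,[g])>0$ that contains $P$ isometrically and is locally
conformally flat outside $P$. Then $\chi(M)\le C(P,g_P)$. If in addition $M$ is
simply connected and $Y(M,[g])\ge y>0$, then all Betti numbers of $M$ are bounded
in terms of $(P,g_P)$ and $y$.
\end{theorem}
\pf
Fix a collar $\partial P\times[0,2]\subset P$ on which $g_P$ is locally
conformally flat, and put $\Sigma=\partial P\times\{1\}$. Fix also a smooth
function $f\ge0$, not identically zero, supported in $P$ away from the collar.
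Since $Y>0$, the equation $L_gu=f$ has a positive solution. The metric
$\hat g=ug$ is scalar-flat and locally conformally flat on
$$
M'\;=\;(M-P)\cup\left(\partial P\times[0,1]\right),\qquad\partial M'=\Sigma .
$$

On $M'$ the Schouten tensor $A=\frac14\Ric_{\hat g}$ is a trace-free Codazzi
tensor. In a frame where it is diagonal with eigenvalues $\lambda_i$, the
curvature operator is diagonal with entries $K_{ij}=\lambda_i+\lambda_j$. The
Euler integrand is a positive multiple of the sum of $K_{ij}K_{kl}K_{pq}$ over the
partitions of $\{1,\dots,6\}$ into three pairs, and this sum equals
$6\sum_{i<j<k}\lambda_i\lambda_j\lambda_k=2\tr A^3$. So
$$
\chi(M')\;=\;c\int_{M'}\tr A^3\,+\,\int_\Sigma B,\qquad c>0,
$$
where $B$ is a universal polynomial in the curvature and the second fundamental
form. The Weitzenb\"ock formula for Codazzi tensors of constant trace (Chapter
16 of \cite{Bes}) reads
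$$
\frac12\triangle|A|^2\;=\;|\nabla A|^2+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2
\;=\;|\nabla A|^2+6\tr A^3 .
$$
Integrating, with $\nu$ the outward normal, we get
\begin{equation}\label{Bdry}
\chi(M')\;\le\;\int_\Sigma\left(B+\frac c{12}\,\partial_\nu|A|^2\right).
\end{equation}

The integral in (\ref{Bdry}) over a component of $\Sigma$ is unchanged when
$\hat g$ is multiplied by a constant. To estimate it we may therefore assume
$u=1$ at a point of that component. On the collar $u$ is a positive solution of
the fixed equation $L_{g_P}u=0$. The Harnack inequality and interior elliptic
estimates bound $u$, $u^{-1}$ and all derivatives of $u$ along the component, in
terms of $g_P$ alone. Thus $\chi(M')\le C(P,g_P)$. Since $\Sigma$ is closed and
odd-dimensional, $\chi(M)=\chi(M')+\chi(P)$, and the first claim follows.

If $Y\ge y$, Proposition \ref{Betti} gives $b_3(M)\le Cy^{-3}\int_P|W|^3$. When $M$
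is simply connected we have $\chi(M)=2+2b_2-b_3$, so $b_2$ is bounded as well.
\qed

\end{document}
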